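\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The doubly non-local cane toads equation]{The doubly non-local cane toads equation: traveling waves and the four generic logarithmic delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study invasions by a population whose motility and growth depend on a continuous trait, when mutations and competition both act through integral kernels. This is the continuous counterpart of non-cooperative Fisher--KPP systems. For arbitrary continuous coefficients and positive kernels, we find the spreading speed $c^\star$ and prove that traveling waves exist exactly for the speeds $c\geq c^\star$. We then locate the front, up to a bounded error, at $c^\star t-(\kappa/\mu^\star)\ln t$. Because motility varies, the invasion can be carried by lineages that run ahead of the front and fall back to it at linear speed, and Bramson's value $\kappa=3/2$ is then wrong. For an open and dense set of smooth coefficients on a trait manifold of dimension $k$, the constant $\kappa$ is one of $3/2$, $(k+3)/2$, $k$ and $k/2$. If $k\geq5$, each of these values is taken on an open set.
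\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the doubly non-local cane toads equation
\begin{equation}\tag{$E$}\label{E}
\begin{split}
\partial_tn-d(\theta)\partial_{xx}n={}&r(\theta)n+\int_\Theta K(\theta,\theta')n(t,x,\theta')\,\dd\theta'\\
&-n\int_\Theta C(\theta,\theta')n(t,x,\theta')\,\dd\theta'.
\end{split}
\end{equation}
Here $n(t,x,\theta)\geq0$ is the density of individuals located at $x\in\R$ and carrying the trait $\theta\in\Theta$. The trait sets the motility $d$ and the growth rate $r$. The kernel $K$ describes mutations, which may be large, and the kernel $C$ describes competition. There is no comparison principle and no smoothing in $\theta$.

The model comes from Arnold, Desvillettes and Pr\'evost \cite{ADP}. Girardin \cite{Gir} showed that its discretizations in $\theta$, which are non-cooperative KPP systems, spread like the scalar KPP equation. He identified \eqref{E} as the model that one really wants to understand, and left open both its spreading problem and its traveling wave problem.

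We solve these two problems and then determine where the front is. At this finer level the analogy with the scalar equation breaks down. There are four robust ways for the population to invade, and each produces its own logarithmic delay.

\subsection{Notations}
We write $d_-=\min d$ and $d_+=\max d$, and similarly $K_\pm$ and $C_\pm$. The letters $B$ and $\eta$ denote large and small positive constants that may change from line to line. We write $F\lesssim G$ for $F\leq BG$, and $F\asymp G$ for $F\lesssim G\lesssim F$. The measure of $A\subset\Theta$ is $|A|$, and $\KK$ is the integral operator with kernel $K$. The total density and the local mass are
\[
\rho(t,x)=\int_\Theta n(t,x,\theta)\,\dd\theta,\qquad M(t,x)=\int_{x-1}^{x+1}\rho(t,z)\,\dd z.
\]

\subsection{Setting of the problem}
For $\mu\in\R$, let
\[
a_\mu=\mu^2d+r,\qquad \Lambda(\mu)=\lim_{t\to+\infty}\frac1t\ln\big\|\e^{t(a_\mu+\KK)}1\big\|_\infty.
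\]
This growth rate replaces the Perron--Frobenius eigenvalue. It need not have an eigenfunction. We always assume the following.
\begin{enumerate}[label=$(H_\arabic*)$]
\item $\Theta$ is a compact metric space and $\dd\theta$ is a probability measure with full support.
\item $d,r,K,C$ are continuous, and $d,K,C$ are positive.
\item $\Lambda(0)>0$.
\end{enumerate}
By Lemma \ref{lem:Lambda}, the minimum
\[
c^\star=\min_{\mu>0}\frac{\Lambda(\mu)}{\mu}
\]
is positive and is attained at a unique $\mu^\star$.

A \emph{solution} is a weakly continuous family of nonnegative measures $n(t,x,\dd\theta)$, with $\rho$ bounded on bounded time intervals, that satisfies Duhamel's formula for \eqref{E} with respect to the heat flow of $d(\theta)\partial_{xx}$. An initial datum is \emph{front-like} if it is a bounded, continuous, nonnegative, nonzero function that vanishes for $x\geq0$. Up to a translation, this includes compactly supported data. By Picard iteration, such a datum generates a unique global solution, and this solution has a continuous density.

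A \emph{traveling wave} of speed $c\geq0$ is a solution $n=p(x-ct,\dd\theta)$ whose total density is bounded, tends to $0$ at $+\infty$, and has a positive lower limit at $-\infty$.

\subsection{Main results}

\subsubsection{Theorems valid for all coefficients}

\begin{thm}\label{thm:speed}
[Spreading speed] There exists $\nu>0$ such that every solution with front-like initial datum satisfies
\[
\lim_{t\to+\infty}\sup_{x\geq ct}\rho(t,x)=0\ \text{ if }c>c^\star,\qquad
\liminf_{t\to+\infty}\inf_{|x|\leq ct}\rho(t,x)\geq\nu\ \text{ if }0\leq c<c^\star.
\]
\end{thm}

\begin{thm}\label{thm:waves}
[Traveling waves] A traveling wave of speed $c\geq0$ exists if and only if $c\geq c^\star$.
\end{thm}

\subsubsection{The four regimes}
With $(\mu,c)=(\mu^\star,c^\star)$, define
\begin{equation}\label{eq:gv}
g=c\mu-a_\mu,\qquad v=2\mu d-c,\qquad Z=\{g=0\}.
\end{equation}
In the leading edge, $g$ is the growth deficit of a trait and $v$ is its velocity relative to the front. Lemma \ref{lem:opt} shows that $g\geq0$ and $1/g\in L^1$. By the Krein--Rutman theorem, there exist $R>0$ and positive continuous functions $f,\tilde f$, with maximum $1$, such that
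\[
\KK(f/g)=Rf,\qquad \KK^T(\tilde f/g)=R\tilde f,
\]
where $\KK^T$ has the transposed kernel. The same lemma gives $R\leq1$. If $1/g\in L^2$, the mean velocity of the frequently mutating lineages, which we call the \emph{bulk}, is
\[
\bar v=\int\frac{vf\tilde f}{g^2}\Big/\int\frac{f\tilde f}{g^2}.
\]
We distinguish four regimes. The relations involving $\varepsilon$ are required as $\varepsilon\to0$.
\begin{enumerate}[label=$(R_\arabic*)$]
\item \emph{No condensate}: $Z=\emptyset$. We set $\kappa=\frac32$.
\item \emph{One condensate}: $R<1$, $v^2\lesssim g$ and $|\{g\leq\varepsilon\}|\asymp\varepsilon^\gamma$. We set $\kappa=\gamma+\frac32$.
\item \emph{Two condensates}: $R<1$, $v\neq0$ on $Z$ and $|\{g\leq\varepsilon,\ \pm v>0\}|\asymp\varepsilon^{\gamma_\pm}$. We set $\kappa=\gamma_++\gamma_-$.
\item \emph{Condensate and bulk}: $R=1$, $|\{g\leq\varepsilon\}|\asymp\varepsilon^\gamma$ with $\gamma>2$, and $v\bar v<0$ on $Z$. We set $\kappa=\gamma$.
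\end{enumerate}

\begin{thm}\label{thm:front}
[Position of the front] Assume one of $(R_1)$--$(R_4)$ and let
\[
m(t)=c^\star t-\frac{\kappa}{\mu^\star}\ln(1+t).
\]
For every solution with front-like initial datum, there exist $A,L>0$ such that:
\begin{enumerate}[label=\roman*)]
\item $\rho(t,x)\geq\nu$ whenever $0\leq x\leq m(t)-L$;
\item $\rho(t,m(t)+y)\leq A\e^{-\mu^\star y/2}$ for all $t,y\geq0$;
\item under $(R_2)$, under $(R_3)$, and under $(R_4)$ with $\bar v>0$, the population at the front concentrates:
\[
\liminf_{t\to+\infty}\int_{|x-m(t)|\leq L}\int_{\{g\leq2/t\}}n(t,x,\theta)\,\dd\theta\,\dd x>0.
\]
\end{enumerate}
\end{thm}

The proof identifies the lineages that reach the front at time $t$. Under $(R_1)$ they mutate constantly, and under $(R_2)$ they keep a single trait. In both cases they stay at a distance of order $\sqrt t$ from the front. The other two regimes require a non-constant motility, and their lineages are ballistic. Under $(R_3)$, a trait with $v>0$ carries the lineage a distance of order $t$ ahead of the front, and a mutation to a trait with $v<0$ brings it back. Under $(R_4)$, the bulk performs one of these two legs.

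The next result shows that the list is complete for generic smooth coefficients.

\begin{thm}\label{thm:generic}
[Generic classification] Let $\Theta$ be a closed Riemannian manifold of dimension $k\geq1$ with its normalized volume. Consider the triples $(d,r,K)\in\mathscr C^2\times\mathscr C^2\times\mathscr C^0$ that satisfy our assumptions. For all triples in an open and dense subset, and for every $C$, Theorem \ref{thm:front} applies with
\[
\kappa\in\begin{cases}
\{\frac32\}&\text{if }k\leq2,\\
\{\frac32,\ \frac{k+3}2,\ k\}&\text{if }k=3,4,\\
\{\frac32,\ \frac{k+3}2,\ k,\ \frac k2\}&\text{if }k\geq5.
\end{cases}
\]
Every listed value is taken on a nonempty open set.
\end{thm}

We do not treat the borderline cases between regimes, and we make no claim about convergence to a traveling wave.

\subsection{Related results in the literature}

\subsubsection{Structured KPP equations}
Theorems \ref{thm:speed} and \ref{thm:waves} for a finite set $\Theta$ are due to Girardin \cite{Gir}, and we use his waves to construct ours. The closest work on \eqref{E} is by Griette \cite{Gri}. For constant $d$, he introduced measure-valued waves, constructed one with the expected speed, and showed that it can be singular. The absence of a principal eigenfunction and its relation to $R$ were analyzed by Coville \cite{Cov}. In population genetics this is Kingman's condensation \cite{Kin}, and the scale $g\approx1/t$ appears in Dereich--M\"orters \cite{DM}.

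The coefficient $3/2$ is due to Bramson \cite{Bra}; see also \cite{HNRR}. Bouin, Henderson and Ryzhik \cite{BHR} obtained it for the cane toads equation with bounded traits and \emph{local} mutations. They use a Harnack inequality to replace the competition by a local one. This is impossible here: when Theorem \ref{thm:front} iii) applies, $n$ is unbounded although $\rho$ is bounded. We use instead a Feynman--Kac formula, as Penington \cite{Pen} did for the non-local KPP equation.

\subsubsection{Anomalous spreading}
Elliott and Cornell \cite{EC} observed that two phenotypes can invade faster together than either does alone. Regime $(R_3)$ is a continuous form of this effect. For a reducible two-type branching Brownian motion, Belloum and Mallein \cite{BM} showed that anomalous spreading relies on lineages with two ballistic legs and has no logarithmic correction; see also Ma--Ren \cite{MR}. These lineages inspired our treatment of $(R_3)$. We know of no earlier analogue of $(R_4)$, nor of any earlier result on the front position for \eqref{E} with non-constant $d$.

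\subsection{From the non-local equation back to systems}
If $\Theta$ is finite, or if it is an interval and $d,r$ are Lipschitz, then $1/g\in L^1$ forces $(R_1)$. Every discretization of \eqref{E} therefore has $\kappa=3/2$, whereas $\kappa>2$ in the three other regimes. The passage from systems to \eqref{E} proposed in \cite{Gir} thus succeeds for speeds and waves, but it misses the delay. On an interval with merely continuous coefficients, every $\kappa>2$ occurs (Section \ref{sec:generic}).

\section{Absorbing set and upper estimates}

\subsection{The lineage formula}
Let $V=\int C(\theta,\theta')n(t,x,\dd\theta')$, so that $C_-\rho\leq V\leq C_+\rho$. A \emph{history} of duration $s$ is a step function $\omega:[0,s]\to\Theta$ with successive values $\theta_0,\dots,\theta_J$ and sojourn times $s_0,\dots,s_J$. Given $\theta_0$, we assign to it the weight
\[
\exp\Big(\int_0^sr(\omega_u)\,\dd u\Big)\prod_{i=1}^JK(\theta_i,\theta_{i-1})\,\dd\theta_i\,\dd s_{i-1}.
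\]
Given $\omega$, let $X_u=X_0+\int_0^u\sqrt{2d(\omega)}\,\dd\beta$, where $\beta$ is a standard Brownian motion.

Start this measure from $n(t,X_0,\dd\theta_0)\,\dd X_0$ and multiply it by the factor $\exp(-\int_0^sV(t+u,X_u,\omega_u)\,\dd u)$. Its image under $(X_s,\omega_s)$ is $n(t+s,x,\dd\theta)\,\dd x$. This follows by iterating Duhamel's formula in the mutation term and using the Feynman--Kac formula between mutations.

Given $\omega$, the increments of $X$ are independent centered Gaussian variables, with variance between $2d_-$ and $2d_+$ per unit time. Let $p_t(x)$ be the total density of the linearized solution ($V=0$) started from $\delta_0\otimes\dd\theta$. It is a mixture of centered Gaussian densities, so it decreases with $|x|$.

\begin{lem}\label{lem:Lambda}
\begin{enumerate}[label=\roman*)]
\item $\Lambda(\mu)=\limsup_{t\to+\infty}\frac1t\ln\int\e^{\mu x}p_t(x)\,\dd x\geq\max a_\mu$.
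\item $\Lambda$ is even and strictly convex, and $d_-\mu^2\leq\Lambda(\mu)-\Lambda(0)\leq d_+\mu^2$.
\item If bounded measurable coefficients converge uniformly to $(d,r,K)$, their growth rates converge to $\Lambda$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_t=\e^{t(a_\mu+\KK)}1$, so that $\int\e^{\mu x}p_t=\int\phi_t\,\dd\theta$. Then i) follows from $(H_1)$ and
\[
\e^{ta_\mu}\leq\phi_t\leq\e^{t\max a_\mu}+K_+\int_0^t\e^{(t-s)\max a_\mu}\int\phi_s\,\dd\theta\,\dd s.
\]
Next, $\int\phi_t$ is the integral of $\exp(\mu^2\int_0^td(\omega))$ against a measure independent of $\mu$. By H\"older's inequality, $\Lambda(\mu)-d_-\mu^2$ is a convex nondecreasing function of $\mu^2$, and ii) follows. Finally, if $a'\leq a_\mu+\varepsilon$ and $K'\leq(1+\varepsilon)K$, then $a'+\KK'$ is dominated by $(1+\varepsilon)(a_\mu+\KK)+B\varepsilon$. Together with the symmetric bound, this gives iii).
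\end{proof}

\subsection{Estimates independent of the trait space}

\begin{lem}\label{lem:apriori}
There is a constant $B$, depending only on $d_\pm$, $\|r\|_\infty$, $K_\pm$ and $C_\pm$, such that every solution set in $t\geq0$ satisfies
\begin{equation}\label{eq:smooth}
\rho(t+1,x)\leq B\int_\R\e^{-(x-z)^2/4d_+}\rho(t,z)\,\dd z
\end{equation}
and $\rho\leq B$ for $t\geq2$. For $t\geq3$, the map $x\mapsto n(t,x,\cdot)$ is $B$-Lipschitz in total variation, and
\begin{equation}\label{eq:minor}
n(t+s,x',\dd\theta)\geq\e^{-B(s+|x'-x|^2/s)}M(t,x)\,\dd\theta\qquad\text{for all }s\geq1.
\end{equation}
\end{lem}

\begin{proof}
Dropping $V$ in the lineage formula gives \eqref{eq:smooth}. Let $\varphi(x)=1/(\pi\cosh(x-x_0))$, so that $\int\varphi=1$ and $|\varphi''|\leq\varphi$. By Jensen's inequality, $I=\int\varphi\rho$ satisfies $I'\leq BI-C_-I^2$. Hence $I\leq B$ for $t\geq1$, and \eqref{eq:smooth} bounds $\rho$ for $t\geq2$.

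The supremum over $\theta$ of the absolute gradients of the heat kernels at time $s$ has $L^1$ norm at most $Bs^{-1/2}$. Duhamel's formula on $[t-1,t]$ therefore gives the Lipschitz bound. To obtain \eqref{eq:minor}, keep only the histories with exactly one mutation and use $V\leq B$.
\end{proof}

The inequality \eqref{eq:minor} also holds for the linearized equation.

\section{Persistence and spreading speed}

This section proves Theorem \ref{thm:speed}. Having no eigenfunction, we obtain linear growth from superadditivity.

\begin{lem}\label{lem:growth}
If $0\leq c<c^\star$, then $p_t(ct)\to+\infty$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Let $N(t,x)=\int_{x-1}^{x+1}p_t$. By \eqref{eq:minor},
\[
N(t+1+t',x+x')\geq\eta N(t,x)N(t',x').
\]
Hence $F(s,x)=\ln(\eta N(s-1,x))$ is superadditive on $[2,+\infty)\times\R$. It is continuous and at most $Bs$. By Fekete's lemma,
\[
\psi(c)=\lim_{s\to+\infty}\frac{F(s,cs)}s=\sup_{s\geq2}\frac{F(s,cs)}s
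\]
is finite for all $c\in\R$. By superadditivity, $\psi$ is concave.

Fix $c\in[0,c^\star)$ and let $-\mu$ be a supergradient of $\psi$ at $c$. Then $F(s,x)+\mu x\leq s(\psi(c)+\mu c)$ for all $s$ and $x$. Sum the exponential of this inequality over the integers $|x|\leq Bs$. For large $B$, the remaining part of $\int\e^{\mu x}p_{s-1}$ is negligible by the Gaussian tails. We obtain $\Lambda(\mu)\leq\psi(c)+\mu c$. Since $\Lambda(\mu)>\mu c$ for every real $\mu$, it follows that $\psi(c)>0$. Apply this to a slightly larger speed and use the monotonicity of $p_t$.
\end{proof}

\begin{prop}\label{prop:persist}
For every $c\in[0,c^\star)$, there exist $T,\nu_c>0$ such that every solution satisfies
\[
M(t+T,x')\geq\min(\nu_c,2M(t,x))\qquad\text{if }t\geq3\text{ and }|x'-x|\leq cT.
\]
\end{prop}

\begin{proof}
By \eqref{eq:minor}, there is $\eta_1>0$ such that $n(t+1,\cdot)\geq\eta_1M(t,x)\,\dd\theta$ on $[x-1,x+1]$. Consider the linearized solution started from $\one_{[-1,1]}\dd\theta$. By Lemma \ref{lem:growth}, we can choose $T\geq3$ so that its local mass at time $T-2$ is at least $16/\eta_1^2$ at every point of $[-cT,cT]$. Choose $L$ so large that the lineages confined to $[-L,L]$ contribute at least $8/\eta_1^2$, and choose $\varepsilon>0$ with $\e^{-C_+\varepsilon T}\geq1/2$.

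Suppose that $\rho\leq\varepsilon$ in $[t+1,t+T-1]\times[x-L,x+L]$. The lineage formula gives $M(t+T-1,x')\geq4M(t,x)/\eta_1$, whence $M(t+T,x')\geq2M(t,x)$.

Otherwise, $\rho>\varepsilon$ at some point of this box. The Lipschitz estimate bounds $M$ from below at this point, and \eqref{eq:minor} gives $M(t+T,x')\geq\nu_c$.
\end{proof}

Iterating the case $c=0$ and applying \eqref{eq:minor} once more, we get the following statement, which defines $\nu$.

\begin{cor}\label{cor:persist}
There exist $\nu,B>0$ such that, if $t\geq3$ and $M(t,x)\geq\delta$ with $\delta\in(0,1]$, then $\rho(t',x)\geq\nu$ for all $t'\geq t+B(1+|\ln\delta|)$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
The initial datum is at most $B\e^{-\mu^\star x}$, so $\rho\leq\e^{-\mu^\star(x-c^\star t)+o(t)}$. This gives the first limit.

Any nonzero solution satisfies $M(3,0)>0$. Let $c<c'<c^\star$. Proposition \ref{prop:persist} gives $M(3+jT,x)\geq\nu_{c'}$ for all $|x|\leq c'jT$ and all large $j$. Corollary \ref{cor:persist} then gives the second limit.
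\end{proof}

\section{Traveling waves}

This section proves Theorem \ref{thm:waves}. The lower bound just proved holds for every nonzero solution, so there is no wave of speed $c<c^\star$. We now fix $c\geq c^\star$.

We use the following result \cite[Theorems 1.5 and 1.7]{Gir}, which is classical for one component. Let $\mathbf D$ be diagonal with positive diagonal entries, let $\mathbf L$ be essentially nonnegative and irreducible with $\lambda_{PF}(\mathbf L)>0$, and let $\mathbf C$ have positive entries. Then the system
\[
\partial_t\mathbf u-\mathbf D\partial_{xx}\mathbf u=\mathbf L\mathbf u-(\mathbf C\mathbf u)\circ\mathbf u
\]
has, for every speed at least $\min_{\mu>0}\lambda_{PF}(\mu^2\mathbf D+\mathbf L)/\mu$, a bounded positive traveling wave that tends to $\mathbf0$ at $+\infty$.

Partition $\Theta$ into finitely many Borel sets $\Theta_i$ of diameter at most $1/N$, discard the negligible ones, and choose $\theta_i\in\Theta_i$. Equation \eqref{E} with the reference measure $\sum_i|\Theta_i|\delta_{\theta_i}$ is a system of the above form. Its growth rate $\Lambda_N$ is that of piecewise constant coefficients on $\Theta$, so $\Lambda_N\to\Lambda$ by Lemma \ref{lem:Lambda}. Hence, for large $N$, it has a wave with total density $\rho_N$ and speed $c_N=\max(c,\Lambda_N(\mu^\star)/\mu^\star)$, and $c_N\to c$.

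We have $C_+\sup\rho_N\geq\Lambda_N(0)$. Otherwise, the lineage formula and Lemma \ref{lem:Lambda} i) would make the wave unbounded. Fix $0<\varepsilon<\min(\nu,\Lambda(0)/C_+)$ and translate the profiles so that
\[
\rho_N(0)=\max_{[0,+\infty)}\rho_N=\varepsilon.
\]
By Lemma \ref{lem:apriori}, the profiles are uniformly bounded and uniformly Lipschitz in total variation. A subsequence converges locally uniformly for the weak topology of measures on $\Theta$. All the coefficients are continuous in $\theta$, so Duhamel's formula passes to the limit. We obtain a solution $p(x-ct,\dd\theta)$ whose total density satisfies $\rho_p(0)=\varepsilon$.

By the Lipschitz estimate and Corollary \ref{cor:persist}, $\rho_p(\xi)\geq\delta$ implies $\rho_p\geq\nu$ on $(-\infty,\xi-B_\delta]$, where $B_\delta$ does not depend on $\xi$. The choice $\xi=0$ gives the condition at $-\infty$. If $\rho_p$ did not tend to $0$ at $+\infty$, the same implication would give $\rho_p(0)\geq\nu>\varepsilon$. This ends the proof. \qed

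\section{The dispersion relation}

In this section, $g,v,Z$ are defined by \eqref{eq:gv} for an arbitrary pair $(\mu,c)$ with $\mu>0$. If $g\geq0$ and $1/g\in L^1$, the operator $\phi\mapsto\KK(\phi/g)$ is compact and strongly positive on $\mathscr C(\Theta)$. Its spectral radius $R$ is a simple eigenvalue. Hence $R,f,\tilde f$ depend continuously on $(K,1/g)\in\mathscr C^0\times L^1$.

If $g_1$ is another such function, with eigenpair $(R_1,f_1)$, then pairing with $\tilde f/g$ gives
\begin{equation}\label{eq:pair}
(R_1-R)\int\frac{\tilde ff_1}{g}=R\int\tilde ff_1\Big(\frac1{g_1}-\frac1g\Big).
\end{equation}
If $\min g>0$, then $(a_\mu+\KK)(f/g)=c\mu f/g+(R-1)f$, so that
\begin{equation}\label{eq:sign}
\Lambda(\mu)-c\mu\ \text{ has the sign of }\ R-1.
\end{equation}
Apply this to $g+\varepsilon$, let $\varepsilon\to0$, and use $R\geq K_-\int1/g$. For any $g\geq0$, we find
\begin{equation}\label{eq:crit}
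\Lambda(\mu)\leq c\mu\iff1/g\in L^1\text{ and }R\leq1.
\end{equation}

\begin{lem}\label{lem:opt}
\begin{enumerate}[label=\roman*)]
\item Let $(\mu,c)=(\mu^\star,c^\star)$. Then $g\geq0$, $1/g\in L^1$ and $R\leq1$. If $v<0$ on $Z$, then $R=1$, $1/g\in L^2$ and $\bar v\geq0$. The same holds with both signs reversed. In particular, $(R_1)$ implies $R=1$ and $\bar v=0$.
\item Conversely, let $g\geq0$, $1/g\in L^1$, $R\leq1$ and $Z\neq\emptyset$. Assume either that $\min_Zv\leq0\leq\max_Zv$, or that $R=1$, $1/g\in L^2$ and $v\bar v<0$ on $Z$. Then $\Lambda(\mu')\geq c\mu'$ for all $\mu'$, with equality at $\mu'=\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $\mu$ by $\mu+h$ turns $g$ into $g_h=g-h(v+hd)$. If $hv<0$ on $Z$ and $|h|$ is small, then $\min g_h>0$ and $g_h\geq g/2$. As $h\to0$ with this sign, the eigenpair $(R_h,f_h)$ converges to $(R,f)$. By \eqref{eq:pair}, $R_h-R$ has the sign of
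\begin{equation}\label{eq:deriv}
h\int\frac{\tilde ff_h\,(v+hd)}{g\,g_h}.
\end{equation}

i) The first claims follow from Lemma \ref{lem:Lambda} and \eqref{eq:crit}. Let $v<0$ on $Z$ and $h>0$. Since $\Lambda(\mu+h)\geq c(\mu+h)$, \eqref{eq:sign} gives $R_h\geq1$. Hence $R=1$ and \eqref{eq:deriv} is nonnegative. Its integrand is negative near $Z$ and converges uniformly elsewhere. Fatou's lemma gives $1/g\in L^2$ and $\bar v\geq0$. The other sign is treated with $h<0$.

ii) We have $\Lambda(\mu)\leq c\mu$ by \eqref{eq:crit}. By convexity, it suffices to show that $\Lambda(\mu+h)\geq c(\mu+h)$ for small $h\neq0$. If $hv\geq0$ at a point of $Z$, then $g_h\leq0$ there and Lemma \ref{lem:Lambda} i) applies. Otherwise we are in the second case, with $h\bar v>0$. Then \eqref{eq:deriv} is positive by dominated convergence, and \eqref{eq:sign} applies.
\end{proof}

\section{Position of the front}

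In this section and the next, $(\mu,c)=(\mu^\star,c^\star)$, one of the four regimes holds, and
\[
b(t)=m(t)-ct=-\frac\kappa\mu\ln(1+t).
\]
The function $b$ is convex and decreasing, and $b(s+u)\geq b(s)+b(u)$.

\subsection{The moving frame}
The function $w(t,\xi,\theta)=\e^{\mu\xi}n(t,ct+\xi,\theta)$ solves
\[
\partial_tw=d\,\partial_{\xi\xi}w-v\,\partial_\xi w-gw+\KK w-Vw.
\]
For data independent of $\theta$, the corresponding lineage formula involves the following measure $\Q_t$. A history of duration $t$ has weight
\[
\prod_{i=0}^J\e^{-g(\theta_i)s_i}\dd\theta_i\ \prod_{i=1}^JK(\theta_i,\theta_{i-1})\,\dd s_{i-1},
\]
and, given $\omega$, the displacement is
\[
\xi_u=\bar\xi_u+\int_0^u\sqrt{2d(\omega)}\,\dd\beta,\qquad\bar\xi_u=\int_0^uv(\omega).
\]
For a given rate $\sigma>0$, let
\[
W_t(\xi;L)=\exp\Big(-\sigma\int_0^t\one_{\{\xi_u<b(u)-L\}}\dd u\Big).
\]
The next proposition, proved in Section \ref{sec:linear}, contains all that depends on the regime.

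\begin{prop}\label{prop:linear}
Fix $\sigma,\delta>0$. For all $t,L\geq0$ and $y\in\R$,
\begin{equation}\label{eq:U}
\Q_t\big[W_t(\xi;L);\ |\xi_t-b(t)-y|\leq1\big]\lesssim\e^{\delta(L+|y|)}(1+t)^{-\kappa}.
\end{equation}
For all $t\geq1$,
\begin{equation}\label{eq:L}
\Q_t\Big[\exp\Big(-\sigma\int_0^t\e^{-\mu(\xi_u-b(u))_+/2}\dd u\Big);\ |\xi_t-b(t)|\leq1\Big]\gtrsim t^{-\kappa}.
\end{equation}
In the cases listed in Theorem \ref{thm:front} iii), \eqref{eq:L} remains true with the restriction $g(\omega_t)\leq1/t$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:front}}
A lower bound on $\rho$ requires an upper bound on the competition, and conversely. We close this loop by induction in time. Let $A$ be large, let $\ell=(2/\mu)\ln A\geq1$, and assume that
\begin{equation}\label{eq:ind}
\rho(t,m(t)+y)\leq A\e^{-\mu y/2}\qquad\text{for }y\geq0\text{ and }0\leq t\leq T.
\end{equation}
This holds with $T=2$ for all large $A$, since $\rho\lesssim\e^{-\mu x+Bt}$. The constants below depend on the initial datum, but not on $A$ or $T$.

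\emph{Step 1: lower bound.} Since $\rho$ is bounded, \eqref{eq:ind} gives $V\leq\sigma\e^{-\mu(\xi-b(t)-\ell)_+/2}$ for $t\leq T$, with $\sigma$ independent of $A$. Let $t_1=3+\ell$. By \eqref{eq:minor}, $n(t_1,ct_1+\xi,\theta)\geq\e^{-B\ell}$ for $\xi\in[\ell,\ell+2]$ and all $\theta$.

A lineage starting at time $t_1$ from $\xi^0\in[\ell,\ell+2]$ satisfies
\[
\xi^0+\xi_u-b(t_1+u)-\ell\geq\xi_u-b(u),
\]
so \eqref{eq:L} applies to it. Set $x(s)=ct_1+\ell+m(s)$. When we return from $w$ to $n$, the factor $\e^{-\mu b(s)}=(1+s)^\kappa$ cancels $s^{-\kappa}$. We obtain
\begin{equation}\label{eq:seed}
\int_{x(s)-1}^{x(s)+3}\rho(t_1+s,x)\,\dd x\geq\e^{-B\ell}\qquad\text{for }1\leq s\leq T-t_1.
\end{equation}
By \eqref{eq:minor} and Corollary \ref{cor:persist}, there is $B_1\geq4$ such that $\rho(t,x(s))\geq\nu$ whenever $t\leq T$ and $1\leq s\leq t-B_1\ell$. The same two results, applied from time $3$, give $\rho(t,x)\geq\nu$ for $0\leq x\leq x(1)$ and $t\geq B_1\ell$, after increasing $B_1$.

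Now $x(\cdot)$ is continuous and $x(t-B_1\ell)\geq m(t)-cB_1\ell$. With $L=c(B_1+2)\ell$, it follows that
\begin{equation}\label{eq:behind}
\rho(t,x)\geq\nu\qquad\text{for }0\leq x\leq m(t)-L\text{ and }t\leq T.
\end{equation}
For $t<1+B_1\ell$, this range of $x$ is empty.

\emph{Step 2: upper bound.} Now take $\sigma=C_-\nu$. By \eqref{eq:behind}, up to time $T$ the function $w$ is at most the solution of the linear problem with potential $\sigma\one_{\{\xi<b(t)-L\}}$ and source $\sigma w\one_{\{\xi<-ct\}}$. Fix $\lambda\in(\Lambda(0),c\mu)$. Since $n\lesssim\e^{\lambda t}$, this source is at most $B\e^{\lambda t+\mu\xi}\one_{\{\xi<-ct\}}$. The initial datum is at most $B\e^{\mu\xi}\one_{\{\xi\leq0\}}$.

Consider the lineages that start at time $s$ from $\xi^0\leq0$. They are killed at rate $\sigma$ when $\xi_u<b(u)-L-|b(s)|$. Moreover, $|b(t)-b(t-s)|\leq|b(s)|$. By \eqref{eq:U}, their weight within distance $1$ of $b(t)+y$ at time $t$ is at most
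\[
B_\delta\,\e^{\delta(L+|y|+|\xi^0|+2|b(s)|)}(1+s)^\kappa(1+t)^{-\kappa}.
\]
If $\delta<\mu/2$ and $\lambda<(\mu-\delta)c$, this is integrable against the source and the initial datum. Therefore
\[
M(t,m(t)+y)\leq B_\delta\,\e^{\delta L+\delta|y|-\mu y}\qquad\text{for }y\in\R\text{ and }t\leq T.
\]
By \eqref{eq:smooth}, we gain one unit of time:
\[
\rho(t,m(t)+y)\leq B_\delta\,\e^{\delta L}\e^{-\mu y/2}\qquad\text{for }y\geq0\text{ and }1\leq t\leq T+1.
\]

\emph{Step 3: conclusion.} The length $L$ is a fixed multiple of $\ln A$. Choose first $\delta$ so small that $\e^{\delta L}\leq\sqrt A$, and then $A\geq B_\delta^2$. Then \eqref{eq:ind} holds with $T+1$ in place of $T$. By induction, \eqref{eq:ind} and \eqref{eq:behind} hold for all times, which proves i) and ii).

In the cases listed in iii), the last assertion of Proposition \ref{prop:linear} shows that \eqref{eq:seed} remains true when only the traits with $g\leq1/s$ are counted. Since $x(s)-m(t_1+s)$ is bounded, iii) follows after increasing $L$. \qed

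\section{Estimates for the linearized equation}\label{sec:linear}

This section proves Proposition \ref{prop:linear}. The relation between $v$ and $d$ plays no role here.

\subsection{Preliminaries}

\subsubsection{Time reversal}
Under $\Q_t$, the reversed lineage $(\omega_{t-u},\tilde\xi_u)$, where $\tilde\xi_u=\xi_{t-u}-\xi_t$, is distributed according to the measure $\tilde\Q_t$ built from the transposed kernel and the velocity $-v$. This operation preserves each regime and changes $\bar v$ into $-\bar v$.

\subsubsection{A Markov chain}
Consider the transition density
\[
P(\theta',\theta)=\frac{\tilde f(\theta)K(\theta,\theta')}{R\,g(\theta)\tilde f(\theta')}\asymp\frac1{g(\theta)}.
\]
It satisfies Doeblin's condition, and its invariant density is proportional to $f\tilde f/g$. Under $\PP$, let $(\theta_i)_{i\geq-1}$ be the corresponding chain, started from a fixed $\theta_{-1}$. Given the chain, let the $s_i$ be independent exponential times with rates $g(\theta_i)$, and set $T_j=s_0+\dots+s_{j-1}$. Let $\omega=\theta_j$ on $[T_j,T_{j+1})$ and define $\xi$ as before. The product of the transition densities telescopes, so on $[0,t]$ we have
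\begin{equation}\label{eq:doob}
\dd\Q_t\asymp R^Jg(\omega_t)\,\dd\PP.
\end{equation}
In particular, the mass of $\Q_t$ is bounded. Also, $j$ consecutive sojourns, integrated over all their traits and durations, have weight at most $BR^j$.

\subsubsection{Reductions}
Both estimates are clear for bounded $t$, so we take $t$ large. If $|y|\geq\sqrt t$, then \eqref{eq:U} follows from the bound on the mass. We therefore assume $|y|\leq\sqrt t$ and set
\[
z=b(t)+y,\qquad L'=1+L+|y|.
\]
We will bound the left-hand side of \eqref{eq:U} by $BL'^2t^{-\kappa}$.

On the event $|\xi_t-z|\leq1$, the inequality $\tilde\xi_u<b(u)-L'$ implies $\xi_{t-u}<b(t-u)-L$. Thus $W_t(\xi;L)$ is at most each of
\[
W_t(\xi;L'),\qquad W_t(\tilde\xi;L'),\qquad W_{t/3}(\xi;L')\,W_{t/3}(\tilde\xi;L').
\]
We split time into three parts, as is usual for ballot estimates \cite{AR}. Given $\omega$, the three parts are independent and the middle increment has a density at most $Bt^{-1/2}$. Hence
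\begin{equation}\label{eq:three}
\E\big[W_t(\xi;L);\,|\xi_t-z|\leq1\ \big|\ \omega\big]\lesssim t^{-1/2}\Phi\tilde\Phi,
\end{equation}
where $\Phi=\E[W_{t/3}(\xi;L')\,|\,\omega]$ and $\tilde\Phi$ is the same quantity for $\tilde\xi$.

We will use the function $h$ equal to $\e^{\alpha x}$ for $x\leq0$ and to $1+\alpha x$ for $x\geq0$, where $\alpha>0$ is small. It satisfies $0<h'\leq\alpha$ and $h''=\alpha^2h\one_{\{x<0\}}$.

\subsection{No condensate}
Here $R=1$ and $g\asymp1$, so that $\Q_t\asymp\PP$. The process $\omega$ is uniformly ergodic, with invariant density proportional to $f\tilde f/g^2$, and $\bar v=0$. Solving the Poisson equation gives a bounded function $\chi$ such that $\bar\xi_u+\chi(\omega_u)$ is a martingale. Its jumps are at most $2\|\chi\|$, where $\|\chi\|$ is the supremum norm, and its predictable variation has a bounded rate.

\subsubsection{Upper estimate}
Write $W_s=W_s(\xi;L')$. We claim that
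\begin{equation}\label{eq:surv}
\E W_s\lesssim L's^{-1/2}\qquad\text{for }s\geq1.
\end{equation}
Let $Y=\xi+\chi(\omega)-b+L'+3\|\chi\|$. This is a martingale plus the drift $|b'|\lesssim1/(1+u)$. Let $\mathscr G$ be the generator of the martingale part, and let $\one_\dagger$ be the indicator of the killing zone $\{\xi<b-L'\}$. We have $Y\geq2\|\chi\|$ outside this zone and $Y\leq4\|\chi\|$ inside it. For small $\alpha$, it follows that $\mathscr Gh\leq\sigma\one_\dagger h$. Hence, for every stopping time $\tau\leq s$,
\[
\E[W_\tau h(Y_\tau)]\lesssim I(s):=L'+\int_0^s\frac{\E W_u}{1+u}\,\dd u.
\]
Let $N=\sqrt s$, and let $\tau$ be the first time at which $Y\geq N$, capped at $s$. We may assume $Y_0<N$, since otherwise \eqref{eq:surv} is trivial. Then $\E[W_s;\tau<s]\lesssim I(s)/N$.

For large $B_1$ and $B_2$, the function $G(x)=B_1Nh(x)-x_+^2+B_2$ is nonnegative for $x\leq N+2\|\chi\|$. It also satisfies $G'\lesssim N$ and $\mathscr GG-\sigma\one_\dagger G\leq-\eta$. It\^o's formula gives $\E\int_0^\tau W_u\,\dd u\lesssim NI(s)$, whence $\E[W_s;\tau=s]\lesssim NI(s)/s$. Altogether, $\E W_s\lesssim I(s)s^{-1/2}$. Gronwall's lemma gives $I\lesssim L'$, and \eqref{eq:surv} is proved.

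We now integrate \eqref{eq:three}. The histories with no mutation in the middle third have exponentially small weight. For the others, the weight of the middle third is a kernel in its initial and final traits. This kernel is bounded, as we see by conditioning on the last mutation and using $\min g>0$. Therefore
\[
\Q_t[\Phi\tilde\Phi]\lesssim\Q_{t/3}[W_{t/3}]\ \tilde\Q_{t/3}[W_{t/3}]+\e^{-\eta t}\lesssim L'^2/t,
\]
which proves \eqref{eq:U}.

\subsubsection{Lower estimate}
Let $\sigma'=2^{\kappa/2}\sigma$ and $W^\flat_s(\xi)=\exp(-\sigma'\int_0^s\e^{-\mu(\xi_u)_+/2}\dd u)$. We claim that there exist $\varepsilon,N>0$ such that, for large $s$,
\begin{equation}\label{eq:climb}
\Q_s\big[W^\flat_s;\ \varepsilon\sqrt s\leq\xi_s\leq N\sqrt s\big]\gtrsim s^{-1/2}.
\end{equation}
Let $Y=\xi+\chi(\omega)$. By \eqref{eq:surv}, $\E W_s^\flat\lesssim s^{-1/2}$, and It\^o's formula then gives $\E[W^\flat_s(Y_s)_+^2]\lesssim\sqrt s$. The function $F(x)=(x-\sqrt{x_0x})\one_{\{x\geq x_0\}}$ is convex. For large $x_0$, it satisfies $d_-F''\geq\sigma'\e^{-\mu(x-\|\chi\|)/2}F$. Thus $W^\flat F(Y)$ is a submartingale, and
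\[
\E[W^\flat_s(Y_s)_+]\geq\E[W_1^\flat F(Y_1)]>0.
\]
The events $\{Y_s<\varepsilon\sqrt s\}$ and $\{Y_s>N\sqrt s\}$ contribute at most $B\varepsilon$ and $B/N$ to the left-hand side. This proves \eqref{eq:climb}, after adjusting $\varepsilon$ and $N$. The same estimate holds for $\tilde\Q_s$.

Let $s=(1-\varepsilon')t/2$. Call the middle part of $\omega$ \emph{good} if $|\bar\xi_u-\bar\xi_s|\leq\varepsilon\sqrt s/16$ on $[s,t-s]$. For small $\varepsilon'$, Doob's inequality shows that half of this bound holds up to time $t-s-1$ with probability at least $1/2$, from any trait. We use the last unit of time for a mutation. The weight of the good middle parts is then a kernel bounded from below, uniformly in the initial and final traits.

Require the event in \eqref{eq:climb} for both $\xi$ and $\tilde\xi$, and let the endpoint $\xi_t$ range over $[b(t),b(t)+1]$. The middle part must join two points of $[\varepsilon\sqrt s/2,2N\sqrt s]$. If it is good, the corresponding Gaussian density is at least $\eta t^{-1/2}$. With probability at least $\eta$, the bridge also stays above $\varepsilon\sqrt s/4$, where the potential in \eqref{eq:L} is negligible. The first and last parts contribute at least $W_s^\flat(\xi)$ and $W_s^\flat(\tilde\xi)$, by the choice of $\sigma'$. The product of the three factors is at least $\eta t^{-3/2}$, which proves \eqref{eq:L}.

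\subsection{One condensate}

\subsubsection{Upper estimate}
Fix $\omega$. The process $L'+\xi-b$ has drift at most $q(u)=|v(\omega_u)|+|b'(u)|$. Let $Y$ be the process with the same Brownian part and with drift $q$, and let $W_u=\exp(-\sigma\int_0^u\one_{\{Y<0\}})$. Then $\Phi\leq\E W_{t/3}$, where expectations are now conditional on $\omega$.

If $d_+\alpha^2\leq\sigma$, then $H(u)=\E[W_uh(Y_u)]$ satisfies $H'\leq\alpha q\,\E W_u$. Both $W_u$ and $h(Y_u)$ are nondecreasing functions of the independent increments of $Y$. By Harris's inequality \cite{Har}, such functions are positively correlated, so
\[
H(u)\geq\E W_u\ \E h(Y_u)\gtrsim\sqrt u\ \E W_u.
\]
Gronwall's lemma now gives
\[
\Phi\lesssim L't^{-1/2}\exp\Big(B\int_0^{t/3}|v(\omega_u)|\,u^{-1/2}\dd u\Big).
\]

The integral of $u^{-1/2}$ over a set of measure $S$ is at most $2\sqrt S$. Let $S$ be the time spent in $\{g\geq\varepsilon\}$. Since $v^2\lesssim g$, there is $B_0$, independent of $\varepsilon$, such that
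\[
\Phi\tilde\Phi\lesssim\frac{L'^2}t\exp\Big(B_0\sqrt S+B_0\sum_{g(\theta_i)<\varepsilon}\sqrt{g(\theta_i)s_i}\Big).
\]
We use $B_0\sqrt x\leq(x+B_0^2)/2$ for each term of the sum, and $\e^{B_0\sqrt S}\lesssim\e^{\varepsilon^2S}$. The exponential is then absorbed by replacing the weight $\e^{-gs}$ of a sojourn with $\lambda\e^{-\hat gs}$, where
\[
(\lambda,\hat g)=(1,g-\varepsilon^2)\ \text{ on }\{g\geq\varepsilon\},\qquad(\lambda,\hat g)=(\e^{B_0^2/2},g/2)\ \text{ on }\{g<\varepsilon\}.
\]
As $\varepsilon\to0$, $\lambda/\hat g\to1/g$ in $L^1$. We fix $\varepsilon$ so small that the corresponding spectral radius $\hat R$ is less than $1$.

A history with $J$ mutations has a sojourn of length at least $t/(J+1)$. This length is determined by the other sojourns, which we integrate freely. The modified mass is thus at most
\[
B\sum_{J\geq0}(J+1)\hat R^J\int\lambda\,\e^{-\hat gt/(J+1)}\dd\theta\lesssim t^{-\gamma}\sum_{J\geq0}(J+1)^{1+\gamma}\hat R^J\lesssim t^{-\gamma}.
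\]
Together with \eqref{eq:three}, this proves \eqref{eq:U}.

\subsubsection{Lower estimate}
Keep the histories with no mutation and with $g(\theta_0)\leq1/t$. They have weight at least $\eta t^{-\gamma}$. Since $|v|\lesssim t^{-1/2}$ for these traits, the density of $\xi_t$ on $[b(t),b(t)+1]$ is at least $\eta t^{-1/2}$. Given such an endpoint, the convexity of $b$ yields $\xi_u-b(u)\geq\zeta_u$, where $\zeta$ is a Brownian bridge from $0$ to $0$ with diffusivity $d(\theta_0)$.

The event $\{\min\zeta>-1\}$ has probability $1-\e^{-1/(d(\theta_0)t)}\gtrsim1/t$. Conditionally on this event, the reflection principle bounds the density of $1+\zeta_u$ at $x$ by $Bx^2\min(u,t-u)^{-3/2}$. The integral in \eqref{eq:L} therefore has a bounded conditional expectation, and Jensen's inequality proves \eqref{eq:L}.

\subsection{Ballistic lineages}\label{sec:tent}
Under $(R_3)$ and $(R_4)$, fix $\varepsilon_0,v_0>0$ such that $|v|\geq v_0$ on $\{g<\varepsilon_0\}$. Under $(R_4)$, we also require $v\bar v<0$ on this set. Write $u_*=\min(u,t-u)$.

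Given constants $\eta_1,B_1>0$ and a point $|z_0|\leq\sqrt t$, we call $\omega$ a \emph{tent} for $z_0$ if
\[
|\bar\xi_t-z_0|\leq\sqrt t\qquad\text{and}\qquad\bar\xi_u\geq\frac ut\bar\xi_t+\eta_1u_*-B_1\ \text{ on }[0,t].
\]
Time reversal maps tents for $z_0$ to tents for $-z_0$. We claim that \eqref{eq:L} follows from
\begin{equation}\label{eq:tent}
\Q_t(\omega\text{ is a tent for }z_0)\gtrsim t^{1/2-\kappa}\qquad\text{uniformly in }|z_0|\leq\sqrt t.
\end{equation}

Indeed, let $\omega$ be a tent for $b(t)$. The event $|\xi_t-b(t)|\leq1$ has conditional probability at least $\eta t^{-1/2}$. Let $D_u=\int_0^ud(\omega)$. Given $\xi_t$, we have
\[
\xi_u=\bar\xi_u+\frac{D_u}{D_t}(\xi_t-\bar\xi_t)+\zeta_u,
\]
where $\zeta$ is a Brownian bridge run with the clock $2D$. We have $|D_u/D_t-u/t|\lesssim u_*/t$. Moreover, $\zeta_u\geq-\eta_1u_*/4-B$ for all $u$ with probability at least $1/2$. On this event, the convexity of $b$ gives $\xi_u-b(u)\geq\eta_1u_*/2-B$, so the integral in \eqref{eq:L} is bounded. This proves the claim.

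\subsection{Two condensates}
Let $\Theta_\pm=\{g<\varepsilon_0,\ \pm v>0\}$.

\subsubsection{Upper estimate}
No killing is needed. Fix a small $\varepsilon>0$. The probability that $|\xi_t-\bar\xi_t|\geq\varepsilon t$ is exponentially small. The histories that spend a time at least $\varepsilon t$ in $\{g\geq\varepsilon_0\}$ also have exponentially small weight. Indeed, lowering $g$ by a small constant on this set keeps $R<1$, hence keeps the mass bounded.

On the remaining event, $|\xi_t-z|\leq1$ forces $|\bar\xi_t|\leq2\varepsilon t$. If $\varepsilon$ is small, the history must then spend a time at least $\varepsilon t$ in each of $\Theta_+$ and $\Theta_-$. So there are two sojourns $i$ and $i'$, one in each set, both of length at least $\varepsilon t/(J+1)$.

Fix all the traits and all the other sojourn times, so that $s_i+s_{i'}$ is fixed. The mean of $\xi_t$ is an affine function of $s_i$ with slope at least $2v_0$. The density of $\xi_t$ is at most a constant times the Gaussian density with the same mean and variance $2d_+t$. Hence the integral over $s_i$ of the probability of $\{|\xi_t-z|\leq1\}$ is bounded.

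The traits $\theta_i$ and $\theta_{i'}$ contribute at most $B((J+1)/t)^{\gamma_++\gamma_-}$, and the other sojourns contribute at most $BR^J$. Summing over $i$, $i'$ and $J$ gives the bound $Bt^{-\kappa}$.

\subsubsection{Lower estimate}
Take $J=1$, $\theta_0\in\Theta_+$ and $\theta_1\in\Theta_-$, with $g\leq1/t$ at both traits. The mutation times for which $|\bar\xi_t-z_0|\leq\sqrt t$ form an interval of length at least $\eta\sqrt t$. Each of them gives a tent, with $\eta_1=v_0/2$. This proves \eqref{eq:tent}, with $g(\omega_t)\leq1/t$.

\subsection{Condensate and bulk}
By time reversal, we may assume that $\bar v>0$, so that $v\leq-v_0$ on $\{g<\varepsilon_0\}$. We have to prove \eqref{eq:tent} and to bound
\[
\Q_t\big[W_t(\tilde\xi;L');\ |\xi_t-z|\leq1\big]\qquad\text{for }|z|\leq2\sqrt t.
\]

\subsubsection{The embedded random walk}
Let $\mathscr F_j$ be generated by the lineage before $T_j$, the new trait $\theta_j$ being excluded. Since $R=1$ and $g(\omega_s)$ is the jump rate, \eqref{eq:doob} shows that, for any nonnegative functional $F$,
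\begin{equation}\label{eq:jumps}
\int_0^\infty\Q_s[F]\,\dd s\asymp\E\sum_{j\geq1}F(\text{lineage on }[0,T_j)).
\end{equation}
We have
\[
\PP(s_j>s\,|\,\mathscr F_j)\lesssim\int\frac{\e^{-gs}}g\lesssim s^{1-\gamma}.
\]
Thus $s_j$ has a bounded conditional moment of some order $p\in(1,2)$. By the ergodic theorem, $\bar\xi_u/u\to\bar v$ almost surely. We need two further facts.

First, let $\Delta_j=(\bar v/2-v(\theta_j))s_j$, whose stationary mean is negative. The Poisson equation for the chain provides a bounded $\chi$ such that
\[
\Delta_j'=\Delta_j+\chi(\theta_j)-\chi(\theta_{j-1})\qquad\text{satisfies}\qquad\E[\Delta'_j\,|\,\mathscr F_j]=-\eta_2<0,
\]
where $\eta_2$ is a constant. The same holds under the law $\tilde\PP$ of the reversed system, with its own $\chi$.

Second, for $v_1\in[v_0,\|v\|_\infty]$, let $S_j=\bar\xi_{T_j}+v_1T_j$. Then
\begin{equation}\label{eq:green}
\E\,\#\{j\geq0:\ S_j\in[x,x+1]\}\lesssim1\qquad\text{uniformly in }x\text{ and }v_1.
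\end{equation}
Indeed, $S_j\to+\infty$ when $v_1=v_0$, and the increments increase with $v_1$. The law of the future given $\mathscr F_j$ is comparable with a fixed law. Hence there is $j_1$ such that, with conditional probability at least $\eta$, $S_{j+i}>S_j+1$ for all $i\geq j_1$. The number of visits therefore has a geometric tail.

\subsubsection{Upper estimate without a long sojourn}
We use the truncation argument of Fuk and Nagaev \cite{FN}. Consider the histories whose sojourns are all shorter than $\varepsilon t$. Outside an event of exponentially small probability, $|\xi_t-z|\leq1$ implies $\bar\xi_t\leq\bar vt/4$. If $\varepsilon$ is small, we can discard the last sojourn and obtain
\[
\sum_{i<J}\min(\Delta'_i,B\varepsilon t)\geq\bar vt/8.
\]
Let $\lambda=8\gamma\ln t/(\bar vt)$. The inequality $\e^x\leq1+x+B|x|^p\e^{x_+}$ gives
\[
\E\big[\e^{\lambda\min(\Delta_i',B\varepsilon t)}\,\big|\,\mathscr F_i\big]\leq1-\lambda\eta_2+B'\lambda^p\,t^{8\gamma B\varepsilon/\bar v}\leq1
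\]
for large $t$, provided that $8\gamma B\varepsilon/\bar v<p-1$. By the maximal inequality for supermartingales and \eqref{eq:doob}, these histories contribute at most $B\e^{-\lambda\bar vt/8}=Bt^{-\gamma}$.

\subsubsection{Upper estimate with a long sojourn}
Now let some sojourn, with trait $\theta$, be longer than $\varepsilon t$. Cut the lineage into a prefix, this sojourn and a suffix, and bound $K$ by $K_+$ at the junctions. The prefix and the suffix may be empty. We integrate over their durations using \eqref{eq:jumps}, and we keep the killing on the suffix only.

The traits with $g(\theta)\geq\varepsilon_0$ contribute at most $Bt^2\e^{-\varepsilon_0\varepsilon t}$. Otherwise, let $v_1=-v(\theta)$ and fix the suffix. If the prefix ends at $T_j$, then $\xi_t$ is the sum of $S_j$, of a term $x$ that does not depend on the prefix, and of a centered Gaussian variable with variance $\asymp t$. By \eqref{eq:green}, the sum over the prefixes is at most
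\[
B\,\E\sum_{j\geq0}t^{-1/2}\e^{-(S_j+x-z)^2/Bt}\lesssim1.
\]
Since $\int\e^{-g\varepsilon t}\dd\theta\lesssim t^{-\gamma}$, it remains to prove that
\begin{equation}\label{eq:life}
\tilde\E\sum_{j\geq0}W_j\lesssim L',\qquad\text{where }W_j=W_{T_j}(\tilde\xi;L').
\end{equation}

Since $b(u)\geq-\bar vu/2-B$, killing occurs whenever $X_u=\tilde\xi_u+\bar vu/2+L'+B$ is negative. The increments of $X_{T_j}+\chi(\theta_{j-1})$ are the $\Delta'_j$ plus centered Gaussian terms. They have a constant negative conditional mean and a bounded $p$-th conditional moment. Let
\[
U_j=\big(X_{T_j}+\chi(\theta_{j-1})+B_1\big)_++B_2.
\]
If $X_{T_j}\geq-1$ and $B_1$ is large, uniform integrability gives $\tilde\E[U_{j+1}\,|\,\mathscr F_j]\leq U_j-\eta$. If $X_{T_j}<-1$, then with probability bounded from below, $X$ stays negative for a fixed positive time during the next sojourn. In this case,
\[
\tilde\E[W_{j+1}U_{j+1}\,|\,\mathscr F_j]\leq W_j\big((1-\eta)B_2+B\big),
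\]
where $\eta$ and $B$ do not depend on $B_2$. For large $B_2$, both cases give
\[
\tilde\E[W_{j+1}U_{j+1}\,|\,\mathscr F_j]\leq W_jU_j-\eta W_j.
\]
Summing over $j$ proves \eqref{eq:life}, and hence \eqref{eq:U}.

\subsubsection{Lower estimate}
Fix $\theta$ with $g(\theta)\leq1/t$, and let $v_1=-v(\theta)$ and $x=z_0+v_1t$. Consider the histories made of a prefix ending at $T_j$, followed by the trait $\theta$ up to time $t$. They satisfy $\bar\xi_t-z_0=S_j-x$.

Choose $B_1$ so that the event
\[
\Omega=\{\bar\xi_u\geq\bar vu/2-B_1\text{ for all }u\}
\]
has probability at least $0.9$. On $\Omega$, every $j$ with $|S_j-x|\leq\sqrt t$ satisfies $T_j<t$ and gives a tent, with $\eta_1=\min(\bar v/4,v_0/2)$. Indeed, the inequality for $u\leq T_j$ follows from $\Omega$, and for $u\geq T_j$ we have $\bar\xi_u-\frac ut\bar\xi_t=(t-u)(v_1+\bar\xi_t/t)$.

Let $j_0$ be the first index with $S_j\geq x-\sqrt t/2$. By \eqref{eq:green} and $\gamma>2$,
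\[
\PP\big(S_{j_0}>x+\sqrt t/2\big)\lesssim\sum_{i\geq0}(\sqrt t+i)^{1-\gamma}\longrightarrow0.
\]
By Markov's inequality, with probability at least $0.9$ the absolute values of the next $\eta\sqrt t$ increments sum to at most $\sqrt t/2$. Therefore, with probability at least $1/2$, there are at least $\eta\sqrt t$ suitable indices $j$. Using \eqref{eq:jumps} and integrating over $\theta$, we obtain \eqref{eq:tent}, with $g(\omega_t)\leq1/t$. This completes the proof of Proposition \ref{prop:linear}. \qed

\section{Generic coefficients}\label{sec:generic}

This section proves Theorem \ref{thm:generic}. If $g\in\mathscr C^2$ is nonnegative and vanishes at $\theta_0$, then $g\lesssim\operatorname{dist}(\cdot,\theta_0)^2$. Thus $1/g\in L^1$ requires $k\geq3$, and $1/g\in L^2$ requires $k\geq5$. For $k\leq2$, $(R_1)$ therefore always holds.

Let $\mathscr O$ be the set of triples for which all zeros of $g$ are non-degenerate and one of the following holds:
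\begin{enumerate}
\item $Z=\emptyset$;
\item $Z$ is one point, at which $v=0$, and $R<1$;
\item $Z$ consists of two points, at which $v$ has strictly opposite signs, and $R<1$;
\item $Z$ is one point, $k\geq5$, $R=1$, and $v\bar v<0$ at this point.
\end{enumerate}
These cases imply $(R_1)$--$(R_4)$ respectively, with $\gamma=\gamma_\pm=k/2$. The values of $\kappa$ are those of the theorem.

\subsection{Openness}
By Lemma \ref{lem:Lambda}, $(\mu^\star,c^\star)$ depends continuously on the coefficients, and so do $g$ and $v$ in $\mathscr C^2$. Case (1) is therefore open.

In the other cases, the perturbed function $g$ is nonnegative and has one non-degenerate local minimum near each former zero. It is bounded from below by a constant times the squared distance to these minima. Hence $1/g$ varies continuously in $L^1$, and in $L^2$ if $k\geq5$. Consequently $R$ varies continuously, and so does $\bar v$ if $k\geq5$.

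In cases (2) and (3), $R<1$ persists. By Lemma \ref{lem:opt} i), the new set $Z$ is nonempty and $v$ does not have a constant strict sign on it. So the same case holds. In case (4), $\bar v\neq0$ persists, so $Z\neq\emptyset$. The sign of $v$ on $Z$ also persists, so $R=1$ by the same lemma.

\subsection{Density}
Let $Z\neq\emptyset$. We perturb the coefficients while keeping the pair $(\mu,c)$ fixed. Lemma \ref{lem:opt} ii) will show that this pair remains equal to $(\mu^\star,c^\star)$.

Suppose first that $\min_Zv\leq0\leq\max_Zv$. Select either one point of $Z$ where $v=0$, or two points where $v$ has strictly opposite signs. Let $\psi\geq0$ be smooth and vanish exactly at the selected points, non-degenerately. Replacing $r$ by $r-\varepsilon\psi$ replaces $g$ by $g+\varepsilon\psi$, and strictly decreases $R$ by \eqref{eq:pair}. We obtain case (2) or case (3).

Otherwise, assume for instance that $v<0$ on $Z$. By Lemma \ref{lem:opt} i), $R=1$, $1/g\in L^2$ and $\bar v\geq0$. In particular, $k\geq5$. Add a small positive constant to $d$ and adjust $r$ so that $g$ is unchanged. Then $\bar v>0$, and still $v<0$ on $Z$. Next, select one point of $Z$, replace $g$ by $g+\varepsilon\psi$ as above, and divide $K$ by the new value of $R$. By dominated convergence, this value tends to $1$ as $\varepsilon\to0$, and $\bar v$ remains positive. We obtain case (4).

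\subsection{Every value occurs}
Constant coefficients give case (1). For the other cases, choose $g\geq0$ with one or two non-degenerate zeros, a motility with $d_+<2d_-$, and $c\in[2d_-,2d_+]$. Take $\mu=1$, $r=c-d-g$ and a constant kernel $K$, so that $f=\tilde f=1$ and $R=K\int1/g$.
\begin{itemize}
\item For case (2), take $k\geq3$, $Z=\{\theta_0\}$, $c=2d(\theta_0)$ and $K$ small.
\item For case (3), take $k\geq3$, $Z=\{\theta_-,\theta_+\}$, $2d(\theta_-)<c<2d(\theta_+)$ and $K$ small.
\item For case (4), take $k\geq5$, $Z=\{\theta_0\}$ and $K=(\int1/g)^{-1}$. Choose $d$ so that $d(\theta_0)$ differs from $\bar d=\int dg^{-2}/\int g^{-2}$, and take $c$ strictly between $2d(\theta_0)$ and $2\bar d$.
\end{itemize}
By Lemma \ref{lem:opt} ii), $\Lambda(\mu')\geq c\mu'$ for all $\mu'$, with equality at $\mu'=1$. By Lemma \ref{lem:Lambda}, $\Lambda(0)\geq c-d_+>0$. Hence $(H_3)$ holds and $(\mu^\star,c^\star)=(1,c)$. This ends the proof. \qed

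\medskip
The last construction also applies to $\Theta=[0,1]$ and $g(\theta)=\theta^{1/\gamma}$. It gives $\kappa=\gamma$ for any prescribed $\gamma>2$.

\end{document}
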